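\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage{bbm}
\usepackage{enumitem}

\title{Partitions of $G_{n,p}$ with degree congruence conditions:\\ the Poisson range and the oscillation below it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\Prb{\mathbb{P}}
\newcommand\eps{\varepsilon}
\newcommand\Po{\mathrm{Po}}
\newcommand\cc{\mathbf{c}}
\newcommand\bs{\boldsymbol{\sigma}}
\newcommand\id{\mathbbm{1}}
\newcommand\cK{\mathcal{K}}
\newcommand\cS{\mathcal{S}}
\newcommand\dto{\xrightarrow{d}}
\DeclareMathOperator\re{Re}

\begin{document}
\maketitle

\begin{abstract}
Fix $q\ge3$. Balister, Powierski, Scott and Tan proved that the number of partitions of $G_{n,1/2}$ into $q$ induced subgraphs with prescribed degrees modulo $q$ has a Poisson limit. For every choice of residues, we find the optimal interval of edge probabilities on which this limit persists, and the limit laws in both critical windows. When all degrees are to be divisible by $q$, the interval begins at $np=q\log n/(1-\cos\frac{2\pi}{q})$. Below this point, and down to a large constant average degree, we show that the probability that such a partition exists alternates $\Theta(\log n)$ times between $o(1)$ and $1-o(1)$, following the sign of $\cos(\frac{np}{q}\sin\frac{2\pi}{q})$.
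\end{abstract}

\section{Introduction}

By a theorem of Gallai (see \cite[Exercise 5.17]{Lov}), the vertices of any graph can be divided into two classes so that each vertex has an even number of neighbours in its own class. Caro, Krasikov and Roditty~\cite{CKR} raised the corresponding question for other moduli, and Scott~\cite{Sco} posed it for random graphs. Ferber, Hardiman and Krivelevich~\cite{FHK} showed that, with high probability (whp), $G_{n,1/2}$ splits into $q+1$ induced subgraphs whose degrees all have a given residue modulo~$q$. The critical number of parts is $q$, and this case was treated by Balister, Powierski, Scott and Tan~\cite{BPST}.

To state their result, fix $q\ge3$ and a \emph{residue vector} $x\in\{0,\dots,q-1\}^q$. For a colouring $\sigma\colon V(G)\to[q]$, let $d_\sigma(v)$ be the number of neighbours of $v$ with colour $\sigma(v)$. Call $\sigma$ \emph{good} if $d_\sigma(v)\equiv x_{\sigma(v)}\pmod q$ for all~$v$. Let $\Gamma$ be the group of permutations of the colours that preserve $x$, and let $X_n$ be the number of $\Gamma$-orbits of good colourings of $G=G_{n,p}$. Thus $X_n$ counts partitions, where parts with the same residue are unordered. If $\nu$ of the $x_i$ are even, put
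\[
 \lambda=\frac1{|\Gamma|}\quad\text{for odd }q,\qquad
 \lambda=\frac{2^{\max(\nu,1)}}{|\Gamma|}\quad\text{for even }q.
\]
When $q$ is even and $\nu=0$ we always take $n$ even, since otherwise $X_n=0$.

\begin{theorem}[{\cite[Theorems 4 and 5]{BPST}}]\label{thm:old}
If $p=1/2$, then $X_n\dto\Po(\lambda)$.
\end{theorem}

It is remarked in \cite{BPST} that the proof works for $C\frac{\log n}n\le p\le1-C\frac{\log n}n$, where $C$ is an unspecified large constant. Our first result gives the optimal interval. Write
\[
 \theta=2\pi/q,\qquad \omega=e^{\mathrm i\theta},\qquad\kappa=1-\cos\theta,
\]
and call $x$ \emph{balanced} if $\sum_i\omega^{x_i}=0$. A constant vector is never balanced.

\begin{theorem}\label{thm:range}
Let $p_0(n),p_1(n)\in[0,1/2]$. Then $X_n\dto\Po(\lambda)$ for every sequence $p$ with $p_0\le p\le1-p_1$ if and only if both of the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
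\item $\frac\kappa q np_0-\log n\to\infty$ if $x$ is not balanced, and $\frac\kappa qnp_0-\frac12\log n-\log\log n\to\infty$ if $x$ is balanced.
\item $\frac\kappa qnp_1-\log n\to\infty$.
\end{enumerate}
\end{theorem}

To describe what happens outside this interval, set $d=n\min(p,1-p)$ and $\eps=e^{-\kappa d/q}$, and define
\[
 h=h_x=\frac2q\sum_{i=1}^q\cos\Big(\frac dq\sin\theta-x_i\theta\Big),\qquad
 \tilde h=\frac{4\kappa}{q^3}\sum_{i=1}^q\sin^2\Big(\frac dq\sin\theta+\frac\theta2-x_i\theta\Big).
\]
Both are periodic functions of $d$, and $h$ vanishes identically exactly when $x$ is balanced. The next theorem includes the lower critical window. The upper window has a different law, which is given in Section~\ref{sec:dense}.

\begin{theorem}\label{thm:window}
Let $1/n\le p\le1/2$ and $\Lambda\in\mathbb R$. Then $X_n\dto\Po(\lambda e^\Lambda)$ in each of the following cases.
\begin{enumerate}[label=\textup{(\arabic*)}]
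\item $n\eps^{2-2/q}\to0$ and $n\eps h\to\Lambda$.
\item $x$ is balanced, $nd^2\eps^2=O(1)$ and $nd^2\eps^2\tilde h\to\Lambda$.
\end{enumerate}
\end{theorem}

In case (1) the mean oscillates, with an amplitude that grows as $p$ decreases. Our main result is that this oscillation decides whether a partition exists, even at constant average degree.

\begin{theorem}\label{thm:osc}
There is a constant $d_0=d_0(q)$ with the following property. Suppose that $d_0/n\le p\le 1/2$, that $|h|\ge\eps^{1/5}$, and that $n\eps|h|\to\infty$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $h<0$, then whp $X_n=0$.
\item Let $h>0$. If exactly one or two of the $x_i$ are zero, assume also that $d\ge\frac23\log n$. Then whp either $\delta(G)<\min_ix_i$, or $X_n>0$ and
\[
 \log X_n=\big(1+O(\eps^{1/20})+o(1)\big)\,n\eps h .
\]
\end{enumerate}
\end{theorem}

Here $\delta(G)$ is the minimum degree, and $\delta(G)<\min_ix_i$ is a trivial obstruction. It cannot occur when all degrees are to be divisible by $q$. In that case $h=2\cos(\frac dq\sin\theta)$, and the partition appears or disappears $(\frac1\pi\cot\frac\pi q+o(1))\log n$ times before the Poisson range is reached. The hypothesis $|h|\ge\eps^{1/5}$ excludes only intervals of length $e^{-\Omega(d)}$ around the zeros of~$h$. For example, when $q=3$ existence follows the sign of $\cos(np/\sqrt{12})$ until $np=2\log n+O(1)$, after which its probability settles at $1-e^{-1/6}$.

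From \cite{BPST} we take the Fourier formula for the moments, the use of conflicts and most common labels, and an algebraic inequality (Lemma~\ref{lem:alg} below). Fourier methods are also used in~\cite{FHK}, and sparse random graphs with restricted degrees were studied by Grimmett and Janson~\cite{GJ}. The argument in \cite{BPST} bounds all terms with conflicts in absolute value, whereas our results come from the phases of these terms. For Theorem~\ref{thm:osc} there is a second difficulty, as the number of partitions is sensitive to the degree sequence. We therefore split the Fourier expansion in two. The terms of small support are estimated for a fixed typical graph, and the second moment method is applied only to the remainder. We also use three standard devices: the Hubbard--Stratonovich transformation~\cite{Hub}, Dobrushin's induction for polymer models~\cite{Dob}, and a closure argument of the kind used by {\L}uczak~\cite{Luc}.

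Theorems~\ref{thm:window} and~\ref{thm:osc} are proved in Sections~\ref{sec:window} and~\ref{sec:osc}, with two lemmas postponed to Section~\ref{sec:lemmas}. Section~\ref{sec:dense} treats $p$ close to $1$ and completes the proof of Theorem~\ref{thm:range}.

\section{Proof of Theorem~\ref{thm:window}}\label{sec:window}

Until Section~\ref{sec:dense} we assume $p\le1/2$, so that $d=np$. Fix $k\ge1$. The positive constants $C,c$, which may change from line to line, and the constants in $O(\cdot)$ depend only on $q$ and $k$ unless the context indicates otherwise. We fix $\eta>0$ small in terms of $q$ and $k$, and assume that $d$ is large in terms of $q,k,\eta$. The lemmas allow $d$ to stay bounded as $n\to\infty$. All our limit statements also hold along subsequences of~$n$. Put
\[
 \Z_q=\Z/q\Z,\qquad g=\gcd(2,q),\qquad m=n/d^7.
\]

We view a $k$-tuple $\bs=(\sigma_1,\dots,\sigma_k)$ of colourings as a map $[n]\to[q]^k$, whose fibres are called \emph{boxes}. Its \emph{profile} is the distribution of $\bs(v)$ for a uniformly random vertex~$v$. Its \emph{imbalance} $\beta=\beta(\bs)$ is the $\ell^1$-distance from the profile to the uniform distribution. For uniformly random $\bs$, Hoeffding's inequality gives
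\begin{equation}\label{eq:hoeff}
 \Prb(\beta\ge t)\le Ce^{-nt^2/2},\qquad\text{and hence}\qquad\E_{\bs} e^{n\beta^2/4}\le C.
\end{equation}

For a \emph{target} $b\in(\Z_q^k)^n$, let $P(\bs,b)$ be the probability that $d_{\sigma_j}(v)\equiv b_{v,j}$ for all $v$ and~$j$. The indicator of this event is
\begin{equation}\label{eq:fourier}
 q^{-kn}\sum_{a\in(\Z_q^k)^n}\chi_a,\qquad\text{where}\quad\chi_a=\omega^{\sum_{v,j}a_{v,j}(d_{\sigma_j}(v)-b_{v,j})}.
\end{equation}
Call $a_v\in\Z_q^k$ the \emph{label} of $v$, and $\tau_v=(\bs(v),a_v)$ its \emph{type}. The \emph{support} of $a$ is the set of vertices with non-zero labels. For $\cc,\cc'\in[q]^k$ let $I(\cc,\cc')\in\{0,1\}^k$ indicate the coordinates in which they agree. For types $\tau=(\cc,\alpha)$ and $\tau'=(\cc',\alpha')$ put $[\tau,\tau']=(\alpha+\alpha')\cdot I(\cc,\cc')\in\Z_q$. By independence of the edges,
\begin{equation}\label{eq:chi}
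 \E\chi_a=\omega^{-a\cdot b}\prod_{\{u,v\}}\big(1-p+p\,\omega^{[\tau_u,\tau_v]}\big).
\end{equation}
Two types, possibly equal, \emph{conflict} if $[\tau,\tau']\ne0$. Each pair of vertices with conflicting types contributes a factor of modulus at most $e^{-\kappa p/2}$ to~\eqref{eq:chi}.

Suppose that $\beta\le3\eta$. Let $\cK$ be the group of those $a$ for which $a_{v,j}$ depends only on $j$ and $\sigma_j(v)$, and $2a=0$. It has order $g^{kq}$, and distinct members differ at more than $2m$ vertices. By the handshaking lemma, $\chi_a=\omega^{-a\cdot b}$ for $a\in\cK$. Call $b$ \emph{admissible} if $a\cdot b=0$ for all $a\in\cK$. In that case $\chi_a$ is constant on cosets of $\cK$, and otherwise $P(\bs,b)=0$. Let $\|a\|$ be the least number of labels that must be changed to move $a$ into~$\cK$.

\begin{lemma}\label{lem:minor}
If $\beta\le3\eta$, then $|\E\chi_a|\le e^{-cd\|a\|}$ for all $a$, and $\sum_{\|a\|>m}|\E\chi_a|\le e^{-cn/d^6}$.
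\end{lemma}
\begin{proof}
Let $a^*_\cc$ be a most common label in the box $\cc$. At least $q^{-2k}n/2$ vertices have type $(\cc,a^*_\cc)$. If there is a conflict among these types, then $cn^2\ge cn\|a\|$ pairs of vertices conflict.

Suppose there is none. Whenever $c_j=c'_j$, we can use $q\ge3$ to find $\cc''$ agreeing with each of $\cc$ and $\cc'$ in coordinate $j$ only. Then $a^*_{\cc,j}=-a^*_{\cc'',j}=a^*_{\cc',j}$. Thus $a^*_{\cc,j}$ depends only on $j$ and $c_j$, and equals its own negative, so $v\mapsto a^*_{\bs(v)}$ lies in $\cK$. A vertex $v$ in the box $\cc$ with $a_{v,j}\ne a^*_{\cc,j}$ conflicts with all vertices of type $(\cc'',a^*_{\cc''})$. Again at least $cn\|a\|$ pairs conflict, which proves the first bound. The sum is therefore at most
\[
 g^{kq}\sum_{t>m}\binom ntq^{kt}e^{-cdt}\le g^{kq}\sum_{t>m}\big(eq^kd^7e^{-cd}\big)^t,
\]
and the second bound follows.
\end{proof}

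We now describe the contribution of the terms with $\|a\|\le m$. For $\alpha\in\Z_q^k\setminus\{0\}$ define
\[
 z_\cc(\alpha)=\exp\Big(-p\sum_{u}\big(1-\omega^{\alpha\cdot I(\cc,\bs(u))}\big)\Big),\qquad
 \Psi=\sum_v\sum_{\alpha\ne0}\omega^{-\alpha\cdot b_v}z_{\bs(v)}(\alpha).
\]
Pairing $\alpha$ with $-\alpha$ shows that $\Psi$ is real. For $t\in\Z_q$ put $\phi_t=1-(1-\omega^t)/q$, and let
\[
 z_0(\alpha)=\exp\Big(-d\Big(1-\prod_j\phi_{\alpha_j}\Big)\Big).
\]
The exponents defining $z_\cc(\alpha)$ and $z_0(\alpha)$ differ by at most $d\beta$. At the unit vector $e_j$ we have $z_0(e_j)=\zeta$ and $z_0(-e_j)=\bar\zeta$, where
\[
 \zeta=e^{-d(1-\omega)/q}=\eps\, e^{\mathrm i(d/q)\sin\theta}.
\]
Also $|\phi_t|^2=1-(2-2/q)(1-\cos t\theta)/q$, and $1-\cos t\theta\ge2\kappa$ for $t\notin\{0,\pm1\}$. Considering separately the labels with one non-zero coordinate and those with several, we obtain
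\begin{equation}\label{eq:z0}
 |z_0(\alpha)|\le
 \begin{cases}\eps^{2-2/q}&\text{if $\alpha$ is not of the form $\pm e_j$,}\\
 \eps^2&\text{if no coordinate of $\alpha$ is $\pm1$.}\end{cases}
\end{equation}
In particular $|z_\cc(\alpha)|\le\eps_*:=\eps e^{d\beta}$, and $\eps_*\le\sqrt\eps$ when $\beta\le3\eta$. The following lemma is proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:local}
If $\beta\le3\eta$, then every target satisfies
\[
 q^{kn}P(\bs,b)\le C\exp(\Psi+Cnd\eps_*^2).
\]
If moreover $b$ is admissible and $nd\eps_*^2\to0$, then $q^{kn}P(\bs,b)=(1+o(1))g^{kq}e^\Psi$.
\end{lemma}

Given residue vectors $y^1,\dots,y^k$, call $\bs$ \emph{good} if it meets the target $b_{v,j}=y^j_{\sigma_j(v)}$. Write $\hat y(t)=\frac1q\sum_i\omega^{-ty_i}$. For this target and a uniform profile, $\Psi$ takes the value
\begin{equation}\label{eq:psi0}
 \Psi_0=n\sum_{\alpha\ne0}z_0(\alpha)\prod_j\hat y^j(\alpha_j)=n\eps\sum_{j=1}^kh_{y^j}+O(n\eps^{2-2/q}).
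\end{equation}
In general the contributions of $\alpha$ to $\Psi$ and to $\Psi_0$ differ by at most
\begin{equation}\label{eq:termwise}
 2nd\beta e^{d\beta}|z_0(\alpha)|\le2nd\beta\eps_*.
\end{equation}
Further, $d\eps_*^2\le d\eps^2+2d^2\beta\eps_*^2\le d\eps^2+d\beta\eps_*$. For any constant $C$ there is a $C'$ with $Cd\beta\eps_*\le\beta^2/8+C'd^2\eps^2$. Indeed, if $d\beta\le1$ this follows from $\eps_*\le e\eps$ and the AM--GM inequality, and otherwise $Cd\sqrt\eps\le1/(8d)\le\beta/8$. Hence, for $\beta\le3\eta$,
\begin{equation}\label{eq:dom}
 \Psi+Cnd\eps_*^2\le\Psi_0+C'nd^2\eps^2+n\beta^2/8.
\end{equation}

Next we consider tuples with large imbalance. Following \cite{BPST}, a \emph{combinatorial subspace} of dimension $r\ge1$ is a set which, after reordering the coordinates, has the form
\begin{equation}\label{eq:subspace}
 L=\{\cc\in[q]^k: c_j=\pi_j(c_{j^*})\text{ for all }r<j\le k\},
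\end{equation}
where each $j^*$ lies in $[r]$ and each $\pi_j$ is a permutation of $[q]$.

\begin{lemma}[{\cite[Lemma 13]{BPST}}]\label{lem:alg}
Let $q\ge3$ and $L\subseteq[q]^k$. For $\cc\in L$ let $H_\cc$ be the subgroup of $\Z_q^k$ generated by $\{I(\cc,\cc'):\cc'\in L\}$. Then $\sum_{\cc\in L}q^k/|H_\cc|\le q^k$, with equality exactly when $L$ is a combinatorial subspace.
\end{lemma}

Call $\bs$ \emph{exceptional} if its profile has $\ell^1$-distance more than $\eta$ from the uniform distribution on every combinatorial subspace, including $[q]^k$ itself.

\begin{lemma}\label{lem:far}
The expected number of good exceptional $k$-tuples is $o(1)$.
\end{lemma}
\begin{proof}
We bound the sum of $q^{-kn}|\E\chi_a|$ over all assignments of types with $\bs$ exceptional. Take $\delta>0$ small in terms of $q,k,\eta$, and let $T$ be the set of types that occur at least $\delta n$ times. Assignments with a conflict inside $T$ contribute at most $q^{kn}e^{-c\delta^2dn}=o(1)$.

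Now fix a set $T$ without conflicts, and let $L$ be its projection to $[q]^k$. If $(\cc,\alpha)$ and $(\cc,\alpha')$ lie in $T$, then $\alpha-\alpha'$ annihilates $H_\cc$. So at most $q^k/|H_\cc|$ members of $T$ project to $\cc$, and Lemma~\ref{lem:alg} gives $|T|\le q^k$. At most $q^{2k}\delta n$ vertices have types outside $T$. These vertices and their types can be chosen in at most $e^{\delta'n}$ ways, where $\delta'\to0$ as $\delta\to0$. If $|T|<q^k$, the contribution is at most $e^{\delta'n}(1-q^{-k})^n=o(1)$.

If $|T|=q^k$, then $L$ is a combinatorial subspace and exactly $q^k/|H_\cc|$ types project to each $\cc\in L$. For a subspace $H_\cc$ does not depend on $\cc$, so a uniform element of $T$ projects to a uniform element of~$L$. The vertices with types in $T$ must have a profile at distance at least $\eta/2$ from this distribution. By Hoeffding's inequality the contribution is at most $Ce^{\delta'n-c\eta^2n}=o(1)$.
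\end{proof}

It remains to consider tuples in which some colourings are nearly the same. For $L$ as in \eqref{eq:subspace} with $r<k$, let $N_L$ count the good $k$-tuples such that $\beta(\sigma_1,\dots,\sigma_r)\le\eta$ and $1\le|\{v:\bs(v)\notin L\}|\le\eta n$. The next lemma is also proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:near}
With $\Psi_0$ formed from $y^1,\dots,y^r$, we have
\[
 \E N_L\le C\exp(\Psi_0+Cnd^2\eps^2)\Big[\exp\big(Cne^{-2d/q}\big)-1+o(1)\Big].
\]
If $q=3$, all the $y^j$ equal the same balanced vector, and $d\ge\log n$, then the square bracket may be replaced by $o(1)$.
\end{lemma}

Since $\kappa=3/2$ for $q=3$ and $\kappa\le1$ for $q\ge4$, we have
\begin{equation}\label{eq:cluster}
 e^{-2d/q}\le\eps^{2-2/q}\le\eps^{4/3}\quad(q\ge3),\qquad e^{-2d/q}\le\eps^2\quad(q\ge4).
\end{equation}

The \emph{size vector} of a colouring is the list of its class sizes modulo~$q$. Let $\cS$ be the set of $s\in\Z_q^q$ such that $\sum_is_i\equiv n$ and, if $q$ is even, every $x_is_i$ is even. When $y^1=\dots=y^k=x$, the target is admissible exactly when all $k$ size vectors lie in $\cS$. Counting parities gives
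\begin{equation}\label{eq:lambda}
 g^q\,|\cS|\,q^{1-q}=\lambda|\Gamma|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
In both cases $d\to\infty$. By the method of moments \cite[Theorem 1.22]{Bol}, it suffices to prove that the factorial moment $\E(X_n)_k$ tends to $(\lambda e^\Lambda)^k$ for each~$k$. Take every $y^j$ to be $x$. Then $nd^2\eps^2=O(1)$, and $\Psi_0=O(1)$ for tuples of any fixed length. In case (1) the latter follows from~\eqref{eq:psi0}. In case (2) we have $\hat x(\pm1)=0$, so \eqref{eq:z0} shows that each term of $\Psi_0$ is $O(n\eps^2)=o(1)$.

A tuple in which some colouring omits a colour is exceptional, and all other colourings have orbits of size $|\Gamma|$. By Lemma~\ref{lem:far}, $|\Gamma|^k\E(X_n)_k$ is therefore within $o(1)$ of the expected number of good non-exceptional tuples of colourings from distinct orbits. If such a tuple has $\beta>\eta$, then its profile is within $\eta$ of the uniform distribution on a proper subspace $L$. It cannot map every vertex into $L$, since two good colourings that use all colours and differ by a permutation lie in the same orbit. So it is counted by $N_L$, and $\E N_L=o(1)$ by Lemma~\ref{lem:near} and~\eqref{eq:cluster}. Thus, with $\bs$ uniformly random,
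\begin{equation}\label{eq:moment}
 |\Gamma|^k\,\E(X_n)_k=\E_{\bs}\big[\id\{\beta\le\eta\}\,q^{kn}P(\bs,b)\big]+o(1).
\end{equation}

By Lemma~\ref{lem:local}, \eqref{eq:dom} and \eqref{eq:hoeff}, the variable in brackets is bounded in $L^2$. It is thus enough to find its limit in distribution, and for this we may assume $\beta=O(n^{-1/2})$. Then $nd\eps_*^2\to0$, because $\eps_*\sim\eps$ if $d\le\log^2n$, and $\eps_*\le\sqrt\eps$ in any case. So the variable equals $(1+o(1))g^{kq}e^\Psi$ if all size vectors lie in $\cS$, and $0$ otherwise. The $k$ size vectors are independent, and each is asymptotically uniform on the $q^{q-1}$ vectors with sum~$n$.

If $d>\log^2n$, then $\Psi=o(1)$ and $\Lambda=0$, so the result follows from~\eqref{eq:lambda}. Assume that $d\le\log^2n$. In case (1), \eqref{eq:psi0} and \eqref{eq:termwise} give $\Psi=k\Lambda+o(1)$, and again we are done.

In case (2), the labels other than $\pm e_j$ contribute $O(n\eps^2+\sqrt n\,d\eps^{4/3})=o(1)$ to $\Psi$, by \eqref{eq:z0} and~\eqref{eq:termwise}. If $\sigma_j$ has class sizes $n/q+\Delta_i$, then the labels $\pm e_j$ contribute
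\[
 2\re\sum_i\Big(\frac nq+\Delta_i\Big)\omega^{-x_i}\zeta e^{-p\Delta_i(1-\omega)}
 =\sum_i\gamma_i\Delta_i+O(\sqrt n\,\eps+d^2\eps),
\]
where $\gamma_i=-\frac{2d}q\re\big((1-\omega)\omega^{-x_i}\zeta\big)=O(n^{-1/2})$. The error term is $o(1)$. We have $\sum_i\gamma_i=0$ and $\frac nq\sum_i\gamma_i^2=2nd^2\eps^2\tilde h\to2\Lambda$. By the local limit theorem for the multinomial distribution, $\sum_i\gamma_i\Delta_i$ is asymptotically normal with mean $0$ and variance $2\Lambda$, and asymptotically independent of the size vector. The exponential of this normal variable has mean $e^\Lambda$. Hence \eqref{eq:moment} tends to $(\lambda|\Gamma|e^\Lambda)^k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:osc}}\label{sec:osc}

We use the preceding lemmas only for $k\le2$, so $\eta$ and $d_0$ depend only on~$q$. Since $n\eps\to\infty$, we have $d=O(\log n)$. Lemmas~\ref{lem:local} and~\ref{lem:far} with $k=1$, together with \eqref{eq:hoeff}, \eqref{eq:psi0} and \eqref{eq:dom}, show that the number $Z$ of good colourings satisfies
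\begin{equation}\label{eq:first}
 \E Z\le C\exp(n\eps h+Cn\eps^{4/3})+o(1).
\end{equation}
As $\eps|h|\ge\eps^{6/5}$, Markov's inequality gives part (1) and the upper bound in part~(2). If no $x_i$ is zero and $d<\frac23\log n$, then whp $G$ has an isolated vertex and part (2) holds trivially. The remaining assertion follows from the next proposition.

\begin{proposition}\label{prop:lower}
Suppose that $d\ge d_0$, $h\ge\eps^{1/5}$ and $n\eps h\to\infty$. Suppose also that at least three of the $x_i$ are zero, or that $d\ge\frac23\log n$. Let $s\in\cS$. Then whp either $\delta(G)<\min_ix_i$, or there are at least $c\exp(n\eps h-n\eps^{5/4})$ good colourings with size vector~$s$.
\end{proposition}

We keep these hypotheses for the rest of the section. Let $\Omega$ be the set of colourings with size vector $s$ and imbalance at most~$\eta$. Define
\[
 f_v(\sigma)=\sum_{t\in\Z_q\setminus\{0\}}\omega^{t(d_\sigma(v)-x_{\sigma(v)})},\qquad
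 f_S=\prod_{v\in S}f_v,\qquad\ell=\sum_{|S|\le m}f_S.
\]
Thus $f_v=q-1$ if $v$ satisfies its congruence, and $f_v=-1$ if not. Note that
\begin{equation}\label{eq:ellbound}
 \sum_{|S|\le m}\max_\sigma|f_S(\sigma)|\le(eqn/m)^m\le e^{n/d}.
\end{equation}
The function $\ell$ is the sum of those $\chi_a$ whose support has size at most~$m$. For $\sigma\in\Omega$ the target is admissible, so \eqref{eq:fourier} becomes
\begin{equation}\label{eq:split}
 q^n\id\{\sigma\text{ is good}\}=g^q\ell(\sigma)+R(\sigma),\qquad R(\sigma)=\sum_{\|a\|>m}\chi_a.
\end{equation}
We shall fix the colours of a small set of vertices that depends on $G$. The remainder is small for all such choices at once.

\begin{lemma}\label{lem:rem}
Whp, for every $F\subseteq[n]$ with $|F|\le ne^{-0.7d}$ and every $\sigma_F\colon F\to[q]$,
\[
 \Big|q^{-n}\sum_{\sigma\in\Omega,\ \sigma|_F=\sigma_F}R(\sigma)\Big|\le\exp\big(\tfrac23n\eps h\big).
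\]
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:second}
 q^{-2n}\sum_{\sigma,\sigma'\in\Omega}\big|\E R(\sigma)R(\sigma')\big|\le C\exp(n\eps h+Cn\eps^{4/3}).
\end{equation}
If $\beta(\sigma,\sigma')\le\eta$, then $R(\sigma)R(\sigma')$ is a sum of terms $\chi_a$ for the pair $(\sigma,\sigma')$, taken over distinct $a$ with $\|a\|>m$. By Lemma~\ref{lem:minor} these pairs contribute at most $1$ in total.

For the other pairs, substitute $R=q^n\id\{\text{good}\}-g^q\ell$ and expand. These pairs form a proportion at most $Ce^{-\eta^2n/2}$ of all pairs. We have $|\ell|\le e^{n/d}$, and $q^n\Prb(\sigma\text{ is good})\le Ce^{n/d}$ for $\sigma\in\Omega$ by Lemma~\ref{lem:local}. So the terms involving $\ell$ contribute $o(1)$. What remains is at most the expected number of good pairs with imbalance more than~$\eta$. Such a pair is exceptional, or is counted by some $N_L$ with $r=1$, or consists of two colourings that differ by a permutation of the colours. Now \eqref{eq:second} follows from Lemmas~\ref{lem:far} and~\ref{lem:near}, \eqref{eq:cluster} and~\eqref{eq:first}.

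The right side of \eqref{eq:second} bounds the second moment of each quantity in the lemma. Since $\eps\ge e^{-d/2}$, there are at most $\exp(Cnde^{-0.7d})\le\exp(n\eps^{4/3})$ choices of $(F,\sigma_F)$. By Markov's inequality the probability of failure is at most $C\exp(-\frac13n\eps h+Cn\eps^{4/3})=o(1)$.
\end{proof}

To estimate the main term we need some properties of a typical graph. Let $B_0$ be the set of vertices of degree less than $d/100$ or more than $d^2$. Put
\[
 \rho=|\phi_1|=\max_{t\ne0}|\phi_t|<1,\qquad\psi(j)=\sum_{t\ne0}\hat x(t)\phi_t^{\,j}.
\]

\begin{lemma}\label{lem:typical}
Whp the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every non-empty set of $t\le n/d^4$ vertices spans fewer than $3t/2$ edges.
\item $\sum_{v\in B_0}(1+\deg v)\le ne^{-0.8d}$ and $\sum_v\rho^{2\deg v}\le n\eps^{1.3}$.
\item $\sum_v\psi(\deg v)\ge n\eps h-n\eps^{1.3}-1$.
\item If $d\ge\frac23\log n$, then distinct vertices of $B_0$ are at distance at least~$5$.
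\end{enumerate}
\end{lemma}
\begin{proof}
Passing to subsequences, assume that $d$ is bounded or tends to infinity. The probability that (i) fails is at most $\sum_{1\le t\le n/d^4}(Cd^3t/n)^{t/2}=o(1)$.

For any real function $f$ we have
\begin{equation}\label{eq:var}
 \operatorname{Var}\sum_vf(\deg v)\le2n\,\E f(\deg v)^2.
\end{equation}
Indeed, the covariance of $f(\deg u)$ and $f(\deg v)$ is the square of the inner product of $f(\deg v)$ with the standardised indicator of the edge $uv$. Summing over $u\ne v$ and using Bessel's inequality gives~\eqref{eq:var}.

By Chernoff's bound, the first sum in (ii) has mean at most $ne^{-0.9d}$. The second has mean $n(1-p(1-\rho^2))^{n-1}\le Cn\eps^{4/3}$. So (ii) follows from Markov's inequality if $d\to\infty$, and from \eqref{eq:var} if $d$ is bounded. The sum in (iii) has mean
\[
 n\sum_{t\ne0}\hat x(t)\big(1-p(1-\phi_t)\big)^{n-1}=n\eps h+O(n\eps^2+d^2\eps)
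\]
and variance $O(n\eps^{4/3})$. Hence (iii) fails with probability $O(n\eps^{4/3}(1+n\eps^{1.3})^{-2})=o(1)$. Finally, the expected number of paths of length at most $4$ joining two vertices of $B_0$ is $O(nd^4e^{-1.8d})$, which gives~(iv).
\end{proof}

Fix a graph $G$ with these properties and with $\delta(G)\ge\min_ix_i$. For a set $S$, let $N[S]$ be its closed neighbourhood, and let $S^+$ consist of $S$ and all vertices with at least two neighbours in~$S$. If $1\le|S|\le n/(4d^4)$, then $|S^+|<4|S|$, since otherwise some $4|S|$ vertices would span at least $6|S|$ edges. Applying (i) to $S^+$ gives
\begin{equation}\label{eq:expand}
 \sum_{v\in S}|N(v)\cap S^+|\le2e(S^+)<12|S|.
\end{equation}

\begin{lemma}\label{lem:closure}
There is a set $B\supseteq B_0$ such that $F=N[B]$ has the following properties: $|N[F]|\le ne^{-0.7d}$; every vertex outside $B$ has at most $24$ neighbours in $F$; and some colouring $\sigma_F$ of $F$ satisfies the congruence at every vertex of~$B$.
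\end{lemma}
\begin{proof}
We may assume $B_0\ne\emptyset$. Start with $B=B_0$, and keep adding to $B$ a vertex with at least $25$ neighbours in $N[B]$ for as long as one exists. After the addition these neighbours all lie in $B^+$. If $|B_0|$ vertices were added, then \eqref{eq:expand} would give $25|B_0|<24|B_0|$. So the process stops with $|B|\le2|B_0|$. By (ii), every set $S$ satisfies $|N[S]|\le(d^2+1)|S|+ne^{-0.8d}$, and two applications give the bound on $|N[F]|$.

By (i), $G[F]$ is $2$-degenerate. If three residues are zero, colour $G[F]$ properly with the corresponding three colours. Otherwise (iv) applies. In this case $B=B_0$, because the first vertex added would have at least $24$ common neighbours with a single vertex of $B_0$, contrary to~\eqref{eq:expand}. The closed neighbourhoods of the vertices of $B$ are then disjoint. Choose $i$ with $x_i$ least. Give colour $i$ to each $v\in B$ and to exactly $x_i$ of its neighbours, and give another colour to its other neighbours.
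\end{proof}

Let $\E_F$ denote the average over all extensions of $\sigma_F$ to $[n]$, with $G$ still fixed.

\begin{lemma}\label{lem:main}
We have $\E_F[\id_\Omega\,\ell]\ge c\exp(n\eps h-\frac12n\eps^{5/4})$.
\end{lemma}
\begin{proof}
Put $W=[n]\setminus B$ and $w(S)=\E_Ff_S$ for $S\subseteq W$. We first show that, for $|S|\le m$,
\begin{equation}\label{eq:weight}
 |w(S)|\le\prod_{v\in S}\mu_v,\qquad\text{where }\mu_v=q\rho^{\deg v-36}.
\end{equation}
Expand $f_S$ as a sum of $(q-1)^{|S|}$ terms $\chi_a$ with support~$S$. By \eqref{eq:expand} and Lemma~\ref{lem:closure}, at least $\sum_{v\in S}(\deg v-36)$ vertices outside $S\cup F$ have exactly one neighbour in~$S$. Condition on the colours of all other vertices. A vertex whose only neighbour in $S$ is $v$ then contributes an independent factor to $\chi_a$, with mean $\phi_{a_v}$. This proves~\eqref{eq:weight}. Since $B_0\subseteq B$, all $v\in W$ satisfy $\mu_v\le\mu:=e^{-cd}$.

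Define a graph $D$ on $W$ by joining $u$ and $v$ when $N[u]\cap N[v]\not\subseteq F$. Closed neighbourhoods in $D$ have size at most $\Delta=2d^4$, and $w(S)$ is the product of the weights of the components of $D[S]$. Let $\tilde w(S)=w(S)$ if all these components have size at most $m$, and $\tilde w(S)=0$ otherwise. Then $\tilde w$ is multiplicative in the same way, and satisfies \eqref{eq:weight} for all~$S$. For $A\subseteq W$ put $\Xi(A)=\sum_{S\subseteq A}\tilde w(S)$. Let $\mu'_v$ be the largest $\mu_u$ over the neighbours $u$ of $v$ in $D$, or $0$ if there are none.

We claim that $\Xi(A)>0$ and that, for $v\in A$,
\begin{equation}\label{eq:ratio}
 \Big|\frac{\Xi(A)}{\Xi(A-v)}-1-w(\{v\})\Big|\le d^9\mu_v\mu'_v.
\end{equation}
This implies that the ratio is within $2\mu_v$ of $1$. We use induction on $|A|$, starting from $\Xi(\emptyset)=1$. Separating the component that contains $v$ gives
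\[
 \frac{\Xi(A)}{\Xi(A-v)}=1+\sum_{\substack{v\in S\subseteq A\\ D[S]\text{ connected}}}\tilde w(S)\frac{\Xi(A\setminus N_D[S])}{\Xi(A-v)}.
\]
Delete vertices one at a time and apply the induction hypothesis. The last fraction is then $1+O(\Delta\mu'_v)$ for $S=\{v\}$, and is at most $(1-2\mu)^{-\Delta|S|}\le2^{|S|}$ in general. There are at most $\Delta^{2(j-1)}$ connected sets of size $j\ge2$ containing $v$, and each has $|\tilde w(S)|\le\mu_v\mu'_v\mu^{j-2}$. So the left side of \eqref{eq:ratio} is $O(\Delta^2\mu_v\mu'_v)$, which proves the claim.

Multiply the ratios in \eqref{eq:ratio} along an ordering of $W$. Since $\sum_v\mu_v\mu_v'\le\Delta\sum_v\mu_v^2$, we get
\[
 \log\Xi(W)=\sum_{v\in W}w(\{v\})+O\Big(d^{13}\sum_{v\in W}\mu_v^2\Big).
\]
For $v\notin N[F]$ we have $w(\{v\})=\psi(\deg v)$, and both quantities are always bounded by $q$ in modulus. Lemmas~\ref{lem:typical} and~\ref{lem:closure} now give
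\begin{equation}\label{eq:Xi}
 \log\Xi(W)\ge n\eps h-Cd^{13}n\eps^{1.3}-1\ge n\eps h-\tfrac12n\eps^{5/4}-1.
\end{equation}

It remains to restore the truncation and the indicator of $\Omega$. Let $S\subseteq W$ with $|S|\le m$. The function $f_S$ is determined by the colours on $N[S]\cup F$, a set of size at most $2n/d^5$. Given these colours, the size vector equals $s$ with probability $q^{1-q}+O(e^{-cn})$, by Fourier inversion on $\Z_q^q$. The imbalance exceeds $\eta$ with probability $O(e^{-c\eta^2n})$. Using \eqref{eq:ellbound}, we deduce that uniformly for $m/2\le j\le m$,
\begin{equation}\label{eq:trunc}
 \sum_{S\subseteq W,\ |S|\le j}\E_F[\id_\Omega f_S]=q^{1-q}\sum_{S\subseteq W,\ |S|\le j}w(S)+o(1)=q^{1-q}\,\Xi(W)+o(1).
\end{equation}
In the last step we used $\sum_{t>m/2}\binom nt\mu^t=o(1)$.

Finally, $f_v=q-1$ for all $v\in B$, and $|B|\le m/2$. So $\E_F[\id_\Omega\ell]$ is the sum over $S'\subseteq B$ of $(q-1)^{|S'|}$ times the left side of \eqref{eq:trunc} with $j=m-|S'|$. By \eqref{eq:Xi} all these terms are positive, and the term $S'=\emptyset$ gives the required bound.
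\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Assume the conclusions of Lemmas~\ref{lem:rem} and~\ref{lem:typical}, and that $\delta(G)\ge\min_ix_i$. Sum \eqref{eq:split} over the extensions of $\sigma_F$ that lie in~$\Omega$. The number of good colourings among them is at least
\[
 g^qq^{-|F|}\,\E_F[\id_\Omega\,\ell]-\exp\big(\tfrac23n\eps h\big)\ge c\exp(n\eps h-n\eps^{5/4}),
\]
by Lemma~\ref{lem:main} and the inequalities $|F|\le n\eps^{1.4}$ and $\eps h\ge\eps^{6/5}$.
\end{proof}

\section{Proofs of the deferred lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
We may assume that $b$ is admissible. If $d>\log^2n$, then $\Psi=o(1)$, and by Lemma~\ref{lem:minor} the terms $\E\chi_a$ with $a\notin\cK$ have total modulus at most $g^{kq}\sum_{t\ge1}(nq^ke^{-cd})^t=o(1)$. Both assertions follow. So let $d\le\log^2n$. By Lemma~\ref{lem:minor},
\[
 q^{kn}P(\bs,b)=g^{kq}\,\Sigma+O(e^{-cn/d^6}),
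\]
where $\Sigma$ is the sum of $\E\chi_a$ over all $a$ with support of size at most~$m$. As $|\Psi|\le Cn\sqrt\eps$, any error of order $e^{-cn/d^6}$ is $o(e^\Psi)$.

For a type $\tau=(\cc,\alpha)$ write $\tau^0=(\cc,0)$. Put
\[
 J(\tau,\tau')=\log\big(1-p+p\,\omega^{[\tau,\tau']}\big),\qquad Q(\tau,\tau')=J(\tau,\tau')-J(\tau,{\tau'}^0)-J(\tau^0,\tau').
\]
The matrix $Q$ is symmetric, has entries $O(p)$, and vanishes when either label is zero. If $a$ has support $S$, then \eqref{eq:chi} can be written as
\[
 \E\chi_a=\exp\Big(\frac12\sum_{u,v\in S}Q(\tau_u,\tau_v)\Big)\prod_{v\in S}\tilde z_v(a_v),
\]
where, with $\tau=(\bs(v),\alpha)$,
\[
 \tilde z_v(\alpha)=\omega^{-\alpha\cdot b_v}\exp\Big(\sum_{u\ne v}J(\tau,\tau_u^0)-\frac12Q(\tau,\tau)\Big)=\omega^{-\alpha\cdot b_v}z_{\bs(v)}(\alpha)\big(1+O(dp)\big).
\]

Diagonalising the real and imaginary parts of $Q$ separately, write $Q=\sum_lt_l\mathbf e_l\mathbf e_l^T$ with boundedly many real unit vectors $\mathbf e_l$ and complex numbers $t_l=O(p)$. Let $\xi=\sum_l\sqrt{t_l}\,N_l\mathbf e_l$, where the $N_l$ are independent standard normal variables. This is a random complex vector indexed by the types, and
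\[
 \E_\xi\exp\Big(\sum_{v\in S}\xi_{\tau_v}\Big)=\exp\Big(\frac12\sum_{u,v\in S}Q(\tau_u,\tau_v)\Big).
\]
Consequently
\[
 \Sigma=\E_\xi\sum_{|S|\le m}\prod_{v\in S}Y_v,\qquad\text{where }Y_v=\sum_{\alpha\ne0}\tilde z_v(\alpha)\exp\big(\xi_{(\bs(v),\alpha)}\big).
\]

The variable $M=\max_\tau|\xi_\tau|$ satisfies $\Prb(M>t)\le Ce^{-ct^2/p}$. The sum over $S$ has modulus at most $\exp(mM+Cn\sqrt\eps)$, so the event $M>1$ contributes $O(e^{-cn/d})$ to~$\Sigma$. When $M\le1$ we have $|Y_v|\le C\eps_*$. Removing the restriction $|S|\le m$ then changes the sum by at most $\sum_{t>m}(Cd^7\eps_*)^t\le e^{-cn/d^6}$, and the unrestricted sum is
\[
 \prod_v(1+Y_v)=\exp\big(\Psi+O(n\eps_*M+n\eps_*^2+d^2\eps_*)\big).
\]
Here $n\eps_*M=(nd\eps_*^2)^{1/2}\cdot M/\sqrt p$, and $M/\sqrt p$ has uniformly subgaussian tails. Since $d^2\eps_*\le1$, taking expectations gives the upper bound. If $nd\eps_*^2\to0$, then also $d^2\eps_*\to0$, and we obtain $\Sigma=(1+o(1))e^\Psi$.
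\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:near}]
Fix a tuple of the kind counted by $N_L$, and put $U=\{v:\bs(v)\notin L\}$ and $t=|U|$. In this proof $\beta$, $\eps_*$ and $\Psi$ refer to $(\sigma_1,\dots,\sigma_r)$. Write $T=\min(td,n)$.

For $v\notin U$ and $j>r$, the edges from $v$ to vertices outside $U$ contribute equally to $d_{\sigma_j}(v)$ and $d_{\sigma_{j^*}}(v)$. Hence
\[
 \big(d_{\sigma_j}(v)-d_{\sigma_{j^*}}(v)\big)_{j>r}=\sum_{u\in U}\id\{uv\in E(G)\}\,\mathbf w_{uv}
\]
for fixed vectors $\mathbf w_{uv}\in\{0,\pm1\}^{k-r}$. If the tuple is good, this sum takes a prescribed value modulo~$q$. Let $E_v$ be the event that it does. Call the pair $uv$ \emph{relevant} if $\mathbf w_{uv}\ne0$, and let $t_v$ be the number of relevant pairs at~$v$. For each $u\in U$ there is a $j$ for which the colours $\sigma_{j^*}(u)$ and $\pi_j^{-1}(\sigma_j(u))$ differ. The pair $uv$ is relevant whenever $\sigma_{j^*}(v)$ is one of these two colours. Thus
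\begin{equation}\label{eq:relevant}
 \sum_{v\notin U}t_v\ge t\big((2/q-\beta)n-t\big).
\end{equation}

Put $l_v=\min(t_v,\lfloor1/(2p)\rfloor)$ and $\vartheta_v=l_vp(1-l_vp)$. Reveal all but $l_v$ of the relevant pairs at~$v$. If the sum still required is zero, then $E_v$ fails when exactly one of the remaining pairs is an edge. Otherwise it fails when none is. In either case $\Prb(E_v)\le1-\vartheta_v$. We always have $\vartheta_v\ge\frac18(t_v/t)\min(tp,1)$, and for $t\le n/d^2$ we have $\vartheta_v\ge(1-1/d)t_vp$. In the latter range $td\beta\le n\beta^2/8+2t$. So \eqref{eq:relevant} gives
\begin{equation}\label{eq:theta}
 \sum_{v\notin U}\vartheta_v\ge\begin{cases}T/(8q)&\text{for all }t\le\eta n,\\ 2td/q-n\beta^2/8-Ct&\text{for }t\le n/d^2.\end{cases}
\end{equation}

Now expose all edges meeting~$U$. For the first $r$ colourings to be good, their restrictions to $G-U$ must meet a target that differs from the original one only on $N(U)$. These restrictions have imbalance at most $\beta+2t/n\le3\eta$, so Lemma~\ref{lem:local} applies. Deleting $U$ changes the exponent of each $z_\cc(\alpha)$ by $O(tp)$, and the new value of $\eps_*$ is at most $\eps_*e^{Ctp}\le\sqrt\eps$. Therefore the exponent in the upper bound of Lemma~\ref{lem:local} increases by at most $C\sqrt\eps\,(T+|N(U)\setminus U|)$. Using \eqref{eq:dom} and the independence of the edges to $U$ from different vertices, we find that the tuple is good with probability at most
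\begin{equation}\label{eq:neartuple}
 Cq^{-r(n-t)}\exp\big(\Psi_0+Cnd^2\eps^2+n\beta^2/8+C\sqrt\eps\,T\big)\prod_{v\notin U}\E\Big[\id_{E_v}e^{C\sqrt\eps\,\id\{v\in N(U)\}}\Big].
\end{equation}
The factor at $v$ is at most $1-\vartheta_v+C\sqrt\eps\min(tp,1)$. Hence the product is at most $\exp(-\sum_v\vartheta_v+C\sqrt\eps\,T)$.

Given $t$ and the first $r$ colourings, there are at most $\binom ntq^{kt}$ choices for the others. We sum \eqref{eq:neartuple} using \eqref{eq:theta}, and then sum over the first $r$ colourings using~\eqref{eq:hoeff}. This bounds $\E N_L$ by $C\exp(\Psi_0+Cnd^2\eps^2)$ times
\begin{equation}\label{eq:twosums}
 \sum_{1\le t\le n/d^2}\frac{(Cne^{-2d/q})^t}{t!}+\sum_{n/d^2<t\le\eta n}\Big(\frac{Cn}t\Big)^te^{-c\min(td,n)}.
\end{equation}
The first sum is at most $\exp(Cne^{-2d/q})-1$. In the second, a term with $td\le n$ is at most $(Cd^2e^{-cd})^t\le e^{-cdt/2}$, and $dt\ge\max(d,n/d)\ge\sqrt n$. A term with $td>n$ is at most $e^{-cn/2}$, because $\eta$ is small. So the second sum is $o(1)$, and the first assertion follows.

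For the last assertion, let $q=3$, so that a balanced vector has three distinct entries. We may assume $\log n\le d\le2\log n$, since for larger $d$ the first assertion suffices. Then $ne^{-2d/3}\le n^{1/3}$, and the terms of \eqref{eq:twosums} with $t>n^{0.4}$ sum to $o(1)$. Let $t\le n^{0.4}$. If some $\pi_j$ is not the identity, then at least $n/4$ of the events $E_v$ prescribe a non-zero sum, and so require a neighbour in~$U$. The product in \eqref{eq:neartuple} is then at most $2^n(tp)^{n/4}\le2^nn^{-n/8}$, and these tuples are negligible.

Suppose that every $\pi_j$ is the identity and that the tuple is good. Let $H$ consist of the edges inside $U$ and the relevant edges. Each $u\in U$ has different prescribed degrees in some $\sigma_j$ and $\sigma_{j^*}$, so it is not isolated in~$H$. By $E_v$, no vertex $v\notin U$ has degree one in~$H$. Hence $H$ contains a forest covering $U$ in which every component has at least two vertices of~$U$. In a minimal such forest the vertices outside $U$ are independent and have degree at least two. If there are $l$ of them and the forest has $l'$ edges, then $l<t$ and $l+t/2\le l'\le2t$. The expected number of forests in $G$ with such parameters is at most
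\[
 \sum_{l,l'}\binom nl\binom{2t^2}{l'}p^{l'}\le C^t\sum_{l,l'}(n/t)^l(tp)^{l'}\le\big(Cd\sqrt{tp}\big)^t.
\]
Take a union bound over these forests in the derivation of~\eqref{eq:neartuple}. The factors at vertices outside the forest are unchanged, and discarding $E_v$ at the other $l$ vertices costs at most $C^t$. So the $t$th term of the first sum in \eqref{eq:twosums} gains a factor $(Cd\sqrt{tp})^t$. It becomes at most $(Cd^{3/2}n^{-1/6})^t$, and the sum is $o(1)$.
\end{proof}

\section{When $p$ is close to $1$}\label{sec:dense}

Now let $p\ge1/2$, so that $d=n(1-p)$. A colouring with size vector $s$ is good for $G$ exactly when it is good for the complement $\overline G\sim G_{n,d/n}$ with the residue vector
\[
 y(s)_i\equiv s_i-1-x_i.
\]
Thus many residue vectors contribute at once. Put $\Phi(s)=\frac2q\sum_i\omega^{x_i+1-s_i}$, so that $\eps h_{y(s)}=\re(\zeta\Phi(s))$.

\begin{theorem}\label{thm:dense}
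Let $p\ge1/2$, let $n$ run through one residue class modulo $q$, and suppose that $n\zeta\to z\in\mathbb C$. Then
\[
 X_n\dto\Po\bigg(\frac\lambda{|\cS|}\sum_{s\in\cS}e^{\re(z\Phi(s))}\bigg).
\]
\end{theorem}
\begin{proof}
Since $n\eps=O(1)$, we have $n\eps^{2-2/q}\to0$, and $\Psi_0=O(1)$ for all residue vectors. Apply Lemmas~\ref{lem:far} and~\ref{lem:near} to $\overline G$, for each of the boundedly many choices of residue vectors. As before we obtain \eqref{eq:moment}, where the target now comes from $y(s^1),\dots,y(s^k)$ and $s^j$ is the size vector of~$\sigma_j$. For even $q$ we have $s_iy(s)_i\equiv s_ix_i\pmod2$, so admissibility still means that every $s^j$ lies in~$\cS$. The variable in \eqref{eq:moment} is again bounded in $L^2$. For $\beta=O(n^{-1/2})$, \eqref{eq:psi0} and \eqref{eq:termwise} give $\Psi=\sum_j\re(z\Phi(s^j))+o(1)$. By Lemma~\ref{lem:local} and \eqref{eq:lambda}, $\E(X_n)_k$ tends to the $k$th power of the stated mean.
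\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
For sufficiency, pass to a subsequence on which $p-1/2$ has constant sign and $n$ is constant modulo~$q$. The conditions give $n\eps\to0$, except when $x$ is balanced and $p\le1/2$, where they give $d\to\infty$ and $nd^2\eps^2\to0$. Now apply Theorem~\ref{thm:window} with $\Lambda=0$ or Theorem~\ref{thm:dense} with $z=0$.

Suppose that (1) fails. Along a subsequence we can choose $p\in[p_0,1/2]$ so that $np$ is within $O(1)$ of the stated threshold and $\frac dq\sin\theta$ has any fixed value modulo~$2\pi$. Choose this value so that $h\ne0$, or so that $\tilde h\ne0$ if $x$ is balanced. On a further subsequence Theorem~\ref{thm:window} applies with $\Lambda\ne0$.

If (2) fails, we can likewise apply Theorem~\ref{thm:dense} with some $z\ne0$ of any chosen argument. The set $\cS$ is invariant under adding $2$ to one coordinate and subtracting $2$ from another. As $\omega^2\ne1$, it follows that $\Phi$ has mean zero on~$\cS$. Moreover $\Phi$ is not constant. Otherwise the same moves would show that the numbers $u_i=\omega^{x_i+1-s_i}$ satisfy $u_j=\omega^{-2}u_i$ for all $i\ne j$, which is impossible for three indices. We may therefore choose the argument of $z$ so that $\re(z\Phi)$ is not constant. By Jensen's inequality the limiting mean then exceeds~$\lambda$.
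\end{proof}

The freedom to choose $s$ can also remove the oscillation seen in Theorem~\ref{thm:osc}.

\begin{theorem}\label{thm:denseexist}
Let $x=(0,\dots,0)$, $p\ge1/2$ and $n\eps\to\infty$. Suppose that $d\ge\log n+q\log\log n$, or that $q\ge9$ and $d\ge d_0(q)$. Then whp $X_n\ge e^{cn\eps}$.
\end{theorem}
\begin{proof}
For any residue vector $y$ with $\sum_iy_i\equiv n$, the size vector given by $s_i=y_i+1$ lies in the set $\cS$ defined from $y$, and $y(s)=y$. So it suffices to find such a $y$ with $h_y\ge c$ to which Proposition~\ref{prop:lower} applies in~$\overline G$.

In the first case whp $\delta(\overline G)\ge q-1$. Take $y\equiv(t,\dots,t,t+n)$. Then $|\sum_i\omega^{-y_i}|\ge q-2$, and varying $t$ rotates this sum through the multiples of~$\theta$. Some $t$ therefore gives $h_y\ge\frac2q(q-2)\cos\frac\pi q$. In the second case take $y=(0,0,0,t,\dots,t,t')$, where $t'$ corrects the sum. Some $t$ gives $h_y\ge\frac2q\big((q-4)\cos\frac\pi q-4\big)$, which is positive for $q\ge9$.
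\end{proof}

Some ranges are not covered by these results. They include $d<d_0$, the short transition intervals when $n\eps^{2-2/q}\not\to0$, and balanced residue vectors below their critical window. It would be interesting to know whether each transition at constant average degree has a sharp threshold.

\begin{thebibliography}{10}

\bibitem{BPST} P.~Balister, E.~Powierski, A.~Scott and J.~Tan, \emph{Counting partitions of $G_{n,1/2}$ with degree congruence conditions}, Random Structures Algorithms \textbf{62} (2023), doi:10.1002/rsa.21115. Numbering as in arXiv:2105.12612.

\bibitem{Bol} B.~Bollob\'as, \emph{Random graphs}, 2nd ed., Cambridge University Press, 2001.

\bibitem{CKR} Y.~Caro, I.~Krasikov and Y.~Roditty, \emph{Zero-sum partition theorems for graphs}, Internat. J. Math. Math. Sci. \textbf{17} (1994), 697--702.

\bibitem{Dob} R.~L. Dobrushin, \emph{Estimates of semi-invariants for the Ising model at low temperatures}, Amer. Math. Soc. Transl. Ser.~2 \textbf{177} (1996), 59--81.

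\bibitem{FHK} A.~Ferber, L.~Hardiman and M.~Krivelevich, \emph{On subgraphs with degrees of prescribed residues in the random graph}, Random Structures Algorithms \textbf{63} (2023); arXiv:2107.06977.

\bibitem{GJ} G.~Grimmett and S.~Janson, \emph{Random graphs with forbidden vertex degrees}, Random Structures Algorithms \textbf{37} (2010); arXiv:0712.0270.

\bibitem{Hub} J.~Hubbard, \emph{Calculation of partition functions}, Phys. Rev. Lett. \textbf{3} (1959), 77--78.

\bibitem{Lov} L.~Lov\'asz, \emph{Combinatorial problems and exercises}, 2nd ed., North-Holland, 1993.

\bibitem{Luc} T.~{\L}uczak, \emph{A note on the sharp concentration of the chromatic number of random graphs}, Combinatorica \textbf{11} (1991), 295--297.

\bibitem{Sco} A.~Scott, \emph{On induced subgraphs with all degrees odd}, Graphs Combin. \textbf{17} (2001), 539--553.

\end{thebibliography}
\end{document}
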